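\documentclass[a4paper,10pt]{article}

\usepackage[utf8]{inputenc}
\usepackage[width=15cm,height=22cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}
\usepackage[hidelinks]{hyperref}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{definition}[proposition]{Definition}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\intset}[1]{\llbracket #1 \rrbracket}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\ad}{ad}
\newcommand{\dad}{\underline{\ad}}
\newcommand{\e}{\textnormal{\textsc{i}}}
\newcommand{\step}[1]{\medskip \noindent \emph{#1}.}

\title{Worst-case growth of structure constants \\ of Hall bases over finite alphabets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

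\begin{abstract}
We study how large the structure constants of a finitely generated free Lie algebra can be in a Hall basis.
Beauchard, Le Borgne and Marbach bounded the $\ell^1$ norm of the bracket of two basis elements $a<b$ by $\lfloor e(n-1)!\rfloor$, where $n$ is the length of $b$. They asked how the optimal bound depends on the number $q$ of indeterminates.

First, for $q\geq 3$, we show that the optimal bound is $(n-1)!\,e^{-\Theta(n/q)}$, up to a constant factor. We compute the exact constant in the exponent when $q$ and $n/q$ are large.

Second, we lower the geometric rate in their asymmetric estimate from $2^{p(p+1)/2+1}$ to $\max\{3,2p\}$, which is optimal for every $p$.

Third, for $q=2$, we show that the $n$-th root of the optimal bound is equivalent to $\frac{2}{e}\frac{n}{\ln n}$. If the basis is fixed before letting $n$ grow, the optimal constant is $\frac{3}{2e}$ instead.
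\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Context and motivation}

Let $\B$ be a Hall set over a set $X$, in the general sense of Viennot \cite{Viennot}. It provides a basis of the free Lie algebra $\mathcal{L}(X)$ over $\mathbb{R}$ or $\mathbb{C}$. We write $\|\cdot\|_\B$ for the $\ell^1$ norm of the coordinates in this basis.
The numbers $\|[a,b]\|_\B$, for $a,b\in\B$, measure the size of the structure constants. They control the output of the rewriting algorithms, and they enter convergence proofs for series of Lie brackets \cite{BLM23}. We are interested in
\begin{equation}
M_n(\B):=\sup\{\|[a,b]\|_\B;\ a<b\in\B,\ |b|=n\},
\qquad
M_n(q):=\sup_{\B} M_n(\B),
\end{equation}
where the last supremum ranges over all Hall sets on $q$ indeterminates.

The reference on this question is the work \cite{BLM} of Beauchard, Le Borgne and Marbach. Its main general estimate \cite[Theorem~1.3]{BLM} is $M_n(\B)\leq\lfloor e(n-1)!\rfloor$, with an equality case that uses $n+1$ indeterminates. For fixed $q\geq2$ and large $n$, this estimate and \cite[Section~9]{BLM} give
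\begin{equation}\label{eq:known}
\Big(\frac{n}{c_0\ln n}\Big)^{n/2}\leq M_n(q)\leq\lfloor e(n-1)!\rfloor .
\end{equation}
The same paper proves an asymmetric estimate \cite[Section~10]{BLM}. If $b$ has $\nu$ leaves equal to a given indeterminate and $p\geq 1$ other leaves, then
\begin{equation}\label{eq:known-asym}
\|[a,b]\|_\B\leq \big(2^{p(p+1)/2+1}\big)^{\nu}\,p!.
\end{equation}
The dependence on $q$ in \eqref{eq:known} and the optimal rate in \eqref{eq:known-asym} are both raised as open problems in \cite[Section~11]{BLM}. We know of no later improvement of either bound. Le Borgne and Marbach \cite{LM} recently exploited the finiteness of $X$ to bound a different quantity attached to Hall sets, which governs the convergence of Sussmann's infinite product.

\subsection{Main results and plan of the paper}

In Section~\ref{s:runs}, we turn the estimation of $\|[a,b]\|_\B$ into a counting problem. In Section~\ref{s:three}, a comparison with random recursive trees gives the dependence on $q$. Let
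\begin{equation}
\kappa:=\Big(\int_0^1\sqrt{1+u^4}\,\mathrm{d}u\Big)^2\approx 1.187 .
\end{equation}

\begin{theorem}\label{thm:three}
There exist universal constants $c,C>0$ such that, for all $q\geq3$ and $n\geq2$,
\begin{equation}\label{eq:three}
e^{-20n/q}\,(n-1)!\leq M_n(q)\leq Ce^{-cn/q}\,(n-1)!.
\end{equation}
Moreover, when $q\to\infty$ and $n/q\to\infty$,
\begin{equation}\label{eq:three-sharp}
M_n(q)=(n-1)!\,\exp\Big(-(\kappa+o(1))\frac nq\Big).
\end{equation}
For each $q$, the lower bounds are achieved by a Hall set which does not depend on $n$.
\end{theorem}

Thus the bound of \cite{BLM} improves by an exponential factor on every finite alphabet. It is sharp up to a constant factor exactly when $q$ is at least proportional to $n$. Factorial growth nevertheless occurs with only three indeterminates.

In Section~\ref{s:asym}, we find the optimal rate in the asymmetric estimate.

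\begin{theorem}\label{thm:asym}
Let $\B$ be a Hall set over $X$, $x\in X$ and $a<b\in\B$. If $b$ has $\nu$ leaves equal to $x$ and $p\geq1$ other leaves, then
\begin{equation}\label{eq:asym}
\|[a,b]\|_\B\leq \max\{3,2p\}^{\nu}\,p!.
\end{equation}
When $|X|\geq4$, there is no $p$ for which a smaller rate is valid for all Hall sets, even if $p!$ is replaced by an arbitrary function of $p$.
\end{theorem}

In Section~\ref{s:two}, we show that two indeterminates lead to a different order of growth.

\begin{theorem}\label{thm:two}
As $n\to\infty$,
\begin{equation}\label{eq:two}
M_n(2)^{1/n}\sim\frac2e\,\frac{n}{\ln n}.
\end{equation}
Each fixed Hall set $\B$ on two indeterminates satisfies
\begin{equation}\label{eq:two-fixed}
M_n(\B)^{1/n}\leq\Big(\frac3{2e}+o(1)\Big)\frac{n}{\ln n},
\end{equation}
and there exists one for which \eqref{eq:two-fixed} is an equality.
\end{theorem}

\subsection{Hall sets and notations}

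We keep the conventions of \cite{BLM}. The free magma over $X$ is $\Br(X)$, and $|b|$ is the number of leaves of $b$. When $|b|>1$, we write $b=(\lambda(b),\mu(b))$. We set $\ad_a(b):=(a,b)$ and $\dad_a(b):=(b,a)$.

A \emph{Hall order} on a $\lambda$-stable subset of $\Br(X)$ is a total order such that $\lambda(b)<b$. A \emph{Hall set} is a subset $\B\supset X$ with a Hall order, such that $(a,b)\in\B$ if and only if $a<b$ belong to $\B$ and either $b\in X$ or $\lambda(b)\leq a$. Whenever we order brackets by length, ties are broken arbitrarily.

A subset $A\subset\B$ is \emph{alphabetic} if $(g,h)\in\B$ for all $g<h$ in $A$. An \emph{alphabetic tree} is a binary tree $t$ whose leaves are labeled by elements of an alphabetic subset. We write $\langle\cdot,\cdot\rangle$ for the bracket of such trees. Substituting the labels gives $\e(t)\in\Br(X)$. Evaluations in $\mathcal{L}(X)$ are implicit, as in $\|t\|_\B$. The \emph{sibling} of a vertex is the other subtree attached to its parent.

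We use the following facts from \cite[Sections 1.4, 3.1 and 4.1--4.3]{BLM}.
\begin{itemize}
\item[(H1)] Every Hall order extends to $\Br(X)$, and every Hall order on $\Br(X)$ defines a Hall set. We therefore regard all orders as defined on $\Br(X)$.
\item[(H2)] If $A$ is alphabetic, $g=\min A$ and $h\in A\setminus\{g\}$, then $A\cup\{(g,h)\}$ is alphabetic.
\item[(H3)] For $a<b\in\B$, define the \emph{relative folding} by $T_a(b):=b$ (a single leaf) if $(a,b)\in\B$, and $T_a(b):=\langle T_a(\lambda(b)),T_a(\mu(b))\rangle$ otherwise. Then $\e(T_a(b))=b$, all labels of $T_a(b)$ are greater than $a$, and $\langle a,T_a(b)\rangle$ is an alphabetic tree.
\item[(H4)] If $t$ is not a leaf and $\e(t)\in\B$, then any deepest leaf among those of minimal label is a left child, and its sibling is a leaf.
\item[(H5)] If an alphabetic subset $A$ freely generates a submagma, then $\B$ induces a Hall set of $\Br(A)$ with the restricted order, and $\mathcal{L}(A)\to\mathcal{L}(X)$ is an isometry.
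\item[(H6)] If $X=\{X_0<X_1\}$, then $\B$ has exactly one element of each length which involves $X_0$ once. There is $r\in\N^*\cup\{\infty\}$ such that this element is smaller than $X_1$ if and only if its length is at most $r$.
\end{itemize}

\section{Runs of the decomposition algorithm}\label{s:runs}

This section contains the tools shared by all our proofs. Section~\ref{ss:moves} bounds norms from above by numbers of runs. Sections~\ref{ss:combs} and~\ref{ss:realize} describe families of runs which cannot cancel.

\subsection{Moves and runs}\label{ss:moves}

We use Lazard's elimination one leaf at a time, as in \cite[Section~3.2]{BLM}.

\begin{definition}[Move]
Let $t$ be an alphabetic tree with at least two leaves. Select a leaf $\ell$ of minimal label $g$, called the \emph{mover}. A \emph{target} is a leaf $v$ of the sibling of $\ell$ whose label $h$ differs from $g$. The \emph{move} of $\ell$ onto $v$ relabels $v$ by $(g,h)$, then deletes $\ell$ and its parent, whose place is taken by the sibling. We denote the new tree by $t_v$.
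\end{definition}

By (H2), $t_v$ is alphabetic. Since $[g,\cdot]$ is a derivation and $[g,g]=0$, we have
\begin{equation}\label{eq:move}
t=\pm\sum_{v\text{ target}}t_v\qquad\text{in }\mathcal{L}(X),
\end{equation}
with the sign $+$ when $\ell$ is a left child.

Fix a rule selecting the mover in each tree. A \emph{run} of a tree $t$ with $m$ leaves is a sequence of $m-1$ moves. Its result is a single leaf, labeled by an element of $\B$. Hence
\begin{equation}\label{eq:runs}
\|t\|_\B\leq\#\{\text{runs of }t\}\leq(m-1)!.
\end{equation}
Since $(g,h)>g$, the labels of the successive movers are non-decreasing.

A run is determined by its \emph{parent map} $\pi$, which sends each mover to its target. This map organizes the leaves of $t$ into a rooted tree. If a leaf $i$ has initial label $w_i$, its last label is
\begin{equation}\label{eq:value}
h_i=\ad_{g_k}\dotsb\ad_{g_1}(w_i),
\qquad\text{where } g_1\leq\dotsb\leq g_k\text{ are the }h_j\text{ with }\pi(j)=i.
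\end{equation}
Formula \eqref{eq:value} makes sense in any finite rooted tree with vertices labeled in $\Br(X)$. We call $h_i$ the \emph{value} of the vertex $i$. We say that $i$ is \emph{admissible} if $g_l<\ad_{g_{l-1}}\dotsb\ad_{g_1}(w_i)$ for all $l\in\intset{1,k}$.

\subsection{Combs and admissible forests}\label{ss:combs}

The \emph{comb} of a word $w_m\dotsb w_1w_0$ is the tree $\langle w_m,\langle\dotsc,\langle w_1,w_0\rangle\dotsb\rangle\rangle$. The next lemma is a form of the classical positivity of the dual Poincar\'e--Birkhoff--Witt basis, due to Sch\"utzenberger and to Melan\c{c}on and Reutenauer \cite[Chapter~5]{Reutenauer}. The link with labeled rooted trees is developed by Murua \cite{Murua}.

\begin{lemma}\label{lem:comb}
Let $t$ be the comb of a word $w_m\dotsb w_0$ over an alphabetic subset. The parent maps of the runs in which the leaf $0$ does not move are exactly the maps $\pi$ on $\intset{1,m}$, with $0\leq\pi(i)<i$, for which all vertices are admissible. If $w_0\in X$ does not occur in $w_1,\dotsc,w_m$, then $\|t\|_\B$ is at least the number of these maps.
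\end{lemma}

\begin{proof}
The parent map of such a run has these properties by construction. Conversely, let $\pi$ have them, with $m\geq1$. Let $i$ be the first mover and $g$ its label. All values are at least $g$, because the order is a Hall order. By admissibility, $i$ has no preimage, so $i\neq0$. Moreover $g$ is the smallest value among the preimages of $\pi(i)$, so $g<w_{\pi(i)}$ and $\pi(i)$ is a target. This move yields a shorter comb, on which the restriction of $\pi$ has the same values and remains admissible. We conclude by induction.

All these runs have the sign $+$ in \eqref{eq:move}. Under the last assumption, they are the only runs whose result has $w_0$ as its rightmost indeterminate. Hence they do not cancel.
\end{proof}

\begin{definition}[Admissible forests]
Let $W$ be a set, with a Hall order on $\Br(W)$, and let $w=w_m\dotsb w_1$ be a word over $W$. An \emph{admissible forest} on $w$ is a map $\pi$ on $\intset{1,m}$, with $0\leq\pi(i)<i$, for which the vertices $1,\dotsc,m$ are admissible. We denote their number by $N(w)$.
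\end{definition}

Add a letter $\star$, and place the brackets involving it above $\Br(W)$, ordered by length. By Lemma~\ref{lem:comb}, $N(w)$ is then the number of runs of the comb of $w\star$.

\subsection{From words to brackets of two basis elements}\label{ss:realize}

Let $X_0\in X$ and $Y:=\{\ad_{X_0}^k(y);\ k\in\N,\ y\in X\setminus\{X_0\}\}$. Each element of $Y$ has exactly one leaf different from $X_0$, so $Y$ freely generates a submagma $\Br(Y)$ of $\Br(X)$. The following construction extends the one of \cite[Section~4.4]{BLM} to words with repeated letters.

\begin{proposition}\label{prop:realize}
Let $W\subset Y$, let $a\neq z\in Y\setminus W$, and fix a Hall order on $\Br(W)$. There exists a Hall set $\B\subset\Br(X)$ such that, for every word $w=w_m\dotsb w_1$ over $W$, the bracket $b_w:=(\dotsb((z,w_1),w_2),\dotsc,w_m)$ satisfies $a<b_w\in\B$ and
\begin{equation}\label{eq:realize}
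\|[a,b_w]\|_\B\geq\sum_{I\subset\intset{1,m}}N(w_I)\geq N(w),
\end{equation}
where $w_I$ is the subword at the positions of $I$.
\end{proposition}

\begin{proof}
Let $G_2$ be the set of all $b_w$, including $z$. Let $G_1$ be the same set with $a$ in place of $z$. Let $G_3:=\Br(W)$, and let $G_4$ be the rest of $\Br(Y)$. Declare $X_0<G_1<G_2<G_3<G_4$, keep the given order on $G_3$, and order the other classes by length. This is a Hall order on the $\lambda$-stable set $\{X_0\}\cup\Br(Y)$, and (H1) provides $\B$. In this Hall set, $Y$ is alphabetic. By (H5), we may treat the elements of $Y$ as indeterminates. Since $G_1<G_2<W$, we have $a<b_w\in\B$.

Up to sign, $[a,b_w]$ is the comb of $aw_m\dotsb w_1z$. Take $I$ and an admissible forest on $w_I$. Complete it by the path which starts from $a$, visits the positions outside $I$ from left to right, and ends at $z$. Before $z$, the values along this path lie in $G_1$, so its vertices are admissible. At $z$, the first value $g_1$ lies in $G_1$ and is smaller than $z$. The other ones lie in $G_3$ and are compared with elements of $G_4$. Thus all vertices are admissible. The maps so obtained are distinct, and Lemma~\ref{lem:comb} applies.
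\end{proof}

\section{The case of at least three indeterminates}\label{s:three}

This section is devoted to Theorem~\ref{thm:three}. We reduce the upper bounds to alphabetic trees in Section~\ref{ss:reduce}, give two ways of counting runs in Section~\ref{ss:count}, and combine them in Section~\ref{ss:upper}. The matching examples are built in Section~\ref{ss:lower}. Throughout, $|X|=q$ and
\begin{equation}
\varphi(s):=\sqrt{\frac{1+s^2}{4s}},\qquad 0<s\leq1.
\end{equation}
This function is decreasing, and the substitution $s=u^2$ gives $\int_0^1\varphi=\sqrt\kappa$. By the Cauchy--Schwarz inequality, $\kappa\leq\int_0^1(1+u^4)\,\mathrm{d}u=6/5$.

\subsection{Reduction to alphabetic trees}\label{ss:reduce}

Let $\rho_q(m,f)\leq1$ be the supremum of $\|t\|_\B/(m-1)!$ over all Hall sets on $X$ and all alphabetic trees with $m$ leaves, at most $f$ of which are labeled outside $X$. The next lemma reformulates the argument of \cite[Section~4.3]{BLM}.

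\begin{lemma}\label{lem:reduce}
For all $n\geq1$ and $J>0$,
\begin{equation}
\frac{M_n(q)}{(n-1)!}\leq e^2\max_{0\leq j<\min\{J,n\}}\rho_q(n-j,j+2)+e^{2e-J}.
\end{equation}
\end{lemma}

\begin{proof}
Let $a<b\in\B$ with $|b|=n$, and let $\theta$ be the number of leaves of $T:=T_a(b)$. At most $n-\theta$ of them are labeled outside $X$. We claim that
\begin{equation}\label{eq:reduce}
\|[a,b]\|_\B\leq\sum_{k=0}^{\theta-1}\binom{\theta-1}{k}(\theta-k-1)!\,\rho_q(\theta-k,n-\theta+2).
\end{equation}
This is clear if $\theta=1$. Otherwise, (H4) gives a leaf $\ell$ of $T$, of minimal label $g$, whose sibling is a leaf. Call \emph{$k$-state} a tree obtained from $\langle a,T\rangle$ by moving $k$ times the leaf which carries $a$, never onto $\ell$, and always into a sibling which is not a leaf. The successive targets have increasing depths in $T$, so there are at most $\binom{\theta-1}{k}$ such states. In each of them, the sibling of $\ell$ is still a leaf.

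Apply \eqref{eq:move} to a $k$-state. The mover is the leaf carrying $a$ if its label is less than $g$, and $\ell$ otherwise. All resulting trees are $(k+1)$-states, with at most one exception. The exception has $\theta-k$ leaves, at most two of which have been relabeled. Iterating proves \eqref{eq:reduce}.

With $j:=n-\theta+k$, we have $\frac{(\theta-1)!}{k!}\leq\frac{(n-1)!}{(n-\theta)!\,k!}\leq(n-1)!\frac{2^j}{j!}$. It remains to use $\sum_j2^j/j!=e^2$ and $\sum_{j\geq J}2^j/j!\leq e^{2e-J}$.
\end{proof}

\subsection{Two ways of counting runs}\label{ss:count}

Let $t$ be an alphabetic tree with $m$ leaves. Up to a sign, we may assume that the left subtree of each vertex has no more leaves than its right subtree. Number the leaves $0,\dotsc,m-1$ from right to left. Among the leaves of minimal label, select the one with the smallest number.

In a given run, we call a leaf $i$ \emph{forward} if it moves and $\pi(i)<i$. A pair $i<j$ is an \emph{inversion} if $i$ moves while $j$ is still present. Let $I_i$ be the number of inversions $(i,j)$, and set
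\begin{equation}\label{eq:L}
L:=\sum_{i\text{ forward}}\ln\Big(1+\frac{I_i}{i}\Big)\geq\frac1{2m}\sum_{i\text{ forward}}I_i .
\end{equation}

\begin{lemma}\label{lem:inv}
If $i<j$ and $h_i\leq h_j$, then $(i,j)$ is an inversion. For every $L_0$, at most $e^{-L_0}(m-1)!$ runs satisfy $L\geq L_0$.
\end{lemma}

\begin{proof}
If $(i,j)$ is not an inversion, then $j$ moves while $i$ is present. By the selection rule, the label of $i$ then exceeds $h_j$. Any later label of $i$ has the form $(g,h)$ with $(g,h)>g\geq h_j$. Thus $h_i>h_j$.

Now choose each target uniformly at random. A run has probability $\prod_i D_i^{-1}$, where $D_i$ is the number of targets of $i$ when it moves. If $i$ is forward, its sibling lies on its right. Hence $D_i\leq i$, and the number of other leaves present is at least $D_i+I_i\geq D_i(1+I_i/i)$. Over the whole run, the product of the numbers of other leaves present is $(m-1)!$. So the run has probability at least $e^L/(m-1)!$, and these probabilities add up to at most $1$.
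\end{proof}

Let $\varpi$ be the random recursive tree on $\intset{0,m-1}$. This means that the $\varpi(i)$, for $i\geq1$, are independent and uniform in $\intset{0,i-1}$, while $\varpi(0)$ is undefined.

\begin{lemma}\label{lem:conc}
For all $K,\eta>0$, there exist $c,m_0>0$, depending only on $K$ and $\eta$, with the following property. Let $m\geq m_0$. Let $F$ be a real function of the partial maps from $\intset{0,m-1}$ to itself, which varies by at most $K$ when the map is modified at one point. Then all runs, except at most $e^{-cm}(m-1)!$, have at most $m/\sqrt{\ln m}$ non-forward leaves and satisfy
\begin{equation}\label{eq:conc}
F(\pi)\geq\E F(\varpi)-\eta m.
\end{equation}
\end{lemma}

\begin{proof}
Let $B:=m/\sqrt{\ln m}$, and let $E\ni0$ be the set of non-forward leaves of a run.

\step{Step 1: Runs with $|E|>B$}
Each move deletes a different internal vertex of $t$. For a non-forward move, the targets lie in the left subtree of this vertex. At most $\sqrt m$ vertices have a left subtree with at least $\sqrt m$ leaves. Indeed, they are branching points of the tree formed by the vertices with at least $\sqrt m$ leaves below them, and this tree has at most $\sqrt m$ extremities. Therefore $\prod_i D_i\leq m^{m-(B-1-\sqrt m)/2}$. As in Lemma~\ref{lem:inv}, this also bounds the number of such runs. It is less than $e^{-m}(m-1)!$ for large $m$.

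\step{Step 2: Runs with a given set $E$, $|E|\leq B$, which violate \eqref{eq:conc}}
For large $m$, every value of $\varpi$ which agrees with $\pi$ outside $E$ satisfies $F(\varpi)\leq\E F-\eta m/2$. We use McDiarmid's inequality \cite{McDiarmid}: a function of at most $m$ independent variables, with differences bounded by $K$, satisfies $\mathbb{P}(F\leq\E F-s)\leq e^{-2s^2/(mK^2)}$. The number of possible restrictions of $\pi$ to the complement of $E$ is thus at most
\[
e^{-\eta^2m/(2K^2)}\prod_{i\notin E}i\leq e^{-\eta^2m/(2K^2)}\frac{(m-1)!}{(|E|-1)!}.
\]
Each restriction comes from at most $m^{|E|}$ runs. We conclude by summing over $E$, since
\[
\sum_{1\leq k\leq B}\binom mk\frac{m^k}{(k-1)!}\leq\sum_{1\leq k\leq B}k\Big(\frac{em}{k}\Big)^{2k}=e^{o(m)}.\qedhere
\]
\end{proof}

\subsection{Proof of the upper bounds}\label{ss:upper}

\begin{proposition}\label{prop:rho}
There are universal $c,m_0>0$ such that $\rho_q(m,m/20)\leq3e^{-cm/q}$ for $m\geq m_0$.
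\end{proposition}

\begin{proof}
Let $F$ count the points without preimage. Under $\varpi$, the point $i$ has no preimage with probability $\prod_{l>i}(1-1/l)=i/(m-1)$, so $\E F=m/2$. Apply Lemma~\ref{lem:conc} with $K=1$ and $\eta=1/10$. For large $m$, each non-exceptional run has at least $m/3$ forward leaves with $h_i\in X$. By convexity, at least $m^2/(18q)-m/2$ pairs of them have equal values, and these pairs are inversions. By \eqref{eq:L}, $L\geq m/(36q)-1/4$. We conclude with Lemma~\ref{lem:inv} and \eqref{eq:runs}.
\end{proof}

\begin{proposition}\label{prop:rho-sharp}
If $q\to\infty$, $m/q\to\infty$ and $f=o(m)$, then $\rho_q(m,f)\leq e^{-(\kappa-o(1))m/q}$.
\end{proposition}

\begin{proof}
Fix a small $\varepsilon>0$. Call a set of runs \emph{negligible} if it has at most $e^{-cm}(m-1)!$ elements for large $m$, with $c>0$ depending only on $\varepsilon$. Since $q\to\infty$, such sets do not affect the estimate. For $1\leq i<j$,
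\begin{equation}\label{eq:two-leaves}
\mathbb{P}(i\text{ and }j\text{ have no preimage under }\varpi)=\frac{i(j-1)}{(m-1)(m-2)}\geq\Big(\frac im\Big)^2 .
\end{equation}

\step{Step 1: We may assume that equal labels are close to each other}
Consider the leaves $i\geq\varepsilon m$ labeled in $X$. Among them, take a maximal family of disjoint pairs $i<j$ with equal labels and $j-i\geq\varepsilon^2m$.

Assume that there are at least $\varepsilon^2m$ pairs. Apply Lemma~\ref{lem:conc} to the number of these pairs in which neither point has a preimage. By \eqref{eq:two-leaves} and Lemma~\ref{lem:inv}, outside a negligible set, at least $\varepsilon^4m/2$ pairs are inversions. For such a pair and $i<l<j$, one of $(i,l)$ and $(l,j)$ is an inversion. Each inversion is obtained at most twice in this way, so $\sum_iI_i\geq\varepsilon^4m(\varepsilon^2m-1)/4$. The non-forward leaves contribute $o(m^2)$ to this sum. Hence $L\geq\varepsilon^6m/9$ for large $m$. By Lemma~\ref{lem:inv}, the set of all runs is negligible, and we are done.

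Otherwise, discard these pairs. The set $S$ of remaining leaves contains all $i\geq\varepsilon m$ except at most $3\varepsilon^2m$. Let $\Gamma:=\lceil m/(\varepsilon q)\rceil$. We partition $S$ into at most $(1+\varepsilon)q$ \emph{groups}, each made of at most $\Gamma$ leaves with the same label. By maximality, each group has diameter less than $\varepsilon^2m$.

\step{Step 2: We bound $L$ from below by a concentrated quantity}
For a partial map $\pi$, let $\tau_i$ be the labeled rooted tree whose vertices at depth $k$ are the $l$ with $\pi^k(l)=i$. Call it \emph{small} if it has at most $\varepsilon^{-2}$ vertices. In this case, \eqref{eq:value} defines $h_i$. Let $F_0(\pi)$ be the sum of $1/i$ over the pairs $i<j$ of a same group such that
\begin{equation}\label{eq:counted}
\tau_i\text{ and }\tau_j\text{ are small, and }h_i\leq h_j.
\end{equation}
Modifying $\pi$ at a point $l$ can affect the smallness of $\tau_i$, or its value when it is small, only if $i=\pi^k(l)$ with $1\leq k\leq\varepsilon^{-2}$ for the old or the new map. Hence $mF_0/\Gamma$ varies by at most $2\varepsilon^{-3}$. We apply Lemma~\ref{lem:conc} to this function with $\eta=\varepsilon^2$.

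In a run, the pairs \eqref{eq:counted} are inversions. Each $i$ contributes at most $\Gamma/(\varepsilon m)=o(1)$ to $F_0$, and only $o(m)$ leaves are non-forward. Thus, outside a negligible set,
\begin{equation}\label{eq:LF}
L\geq F_0(\pi)-o(\Gamma)\geq\E F_0(\varpi)-2\varepsilon\frac mq .
\end{equation}

\step{Step 3: We compute the expectation}
Let $i<j$ be in a same group. The expected size of $\tau_i$ is $\prod_{l>i}(1+1/l)=m/(i+1)\leq1/\varepsilon$. So $\tau_i$ is small with probability at least $1-\varepsilon$, and likewise for $\tau_j$. Let $A$ be the event that $\varpi(l)\neq i$ for all $l\in\intset{i+1,j}$. Its probability is $i/j\geq1-\varepsilon$.

Exchange the values $i$ and $j$ in $\varpi(l)$, for all $l>j$. This preserves the law of $\varpi$ and the event $A$. On $A$, it exchanges $\tau_i$ and $\tau_j$, whose roots have the same label. Moreover, the event of \eqref{eq:two-leaves} is contained in $A$ and forces $h_i=h_j$. Therefore \eqref{eq:counted} has probability at least $\frac12(1-3\varepsilon+(i/m)^2)$.

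Write $\varphi_i:=\varphi(i/m)$. Using $\varphi_i^2\geq\varphi_i\varphi_j$, then the Cauchy--Schwarz inequality over the groups,
\[
\E F_0(\varpi)\geq\frac{1-3\varepsilon}{m}\sum_{\text{groups}}\ \sum_{i<j}2\varphi_i\varphi_j
\geq\frac{1-3\varepsilon}{m}\bigg(\frac{\big(\sum_{i\in S}\varphi_i\big)^2}{(1+\varepsilon)q}-\frac m\varepsilon\bigg).
\]
Since $\varphi(s)\leq s^{-1/2}$, we have $\sum_{i\in S}\varphi_i\geq(\sqrt\kappa-O(\sqrt\varepsilon))m$. By \eqref{eq:LF}, $L\geq(\kappa-O(\sqrt\varepsilon))m/q$ outside a negligible set. We apply Lemma~\ref{lem:inv} and let $\varepsilon\to0$.
\end{proof}

The upper bound in \eqref{eq:three} follows from Proposition~\ref{prop:rho} and Lemma~\ref{lem:reduce} with $J=n/50$, small values of $n$ being absorbed by $C$. The upper bound in \eqref{eq:three-sharp} follows from Proposition~\ref{prop:rho-sharp} and Lemma~\ref{lem:reduce} with $J=n/\sqrt q$.

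\subsection{Optimality case}\label{ss:lower}

\begin{proposition}\label{prop:word}
Let $|W|=d\geq2$. There exists a Hall order on $\Br(W)$ such that, for every $m$, some word $w$ of length $m$ satisfies $N(w)\geq e^{-10m/d}m!$. When $d\to\infty$ and $m/d\to\infty$, these words satisfy $N(w)\geq e^{-(\kappa+o(1))m/d}m!$.
\end{proposition}

\begin{proof}
Write $W=\{x,y_1,\dotsc,y_{d-1}\}$. Call \emph{atoms} the following brackets, in this order:
\[
x<y_{d-1}<\dotsb<y_1<\ad_x(y_1)<\ad_x^2(y_1)<\dotsb
\]
The \emph{rank} of a bracket is the greatest atom among its subtrees. We order $\Br(W)$ by rank, then by length. This is a Hall order.

\step{Step 1: Construction of the word}
Define $s_j=u_j^2$ by $\int_0^{s_j}\varphi=j\sqrt\kappa/d$, for $j\in\intset{0,d}$. Since $\sqrt{1+u^4}$ is increasing, $u_{j+1}-u_j\leq u_1\leq\sqrt\kappa/d$. Set
\[
\beta:=ms_1\leq\frac{6m}{5d^2},\qquad k:=\sum_{l\geq0}\lfloor2^{-l}\beta\rfloor\leq2\beta,\qquad m':=m-k\geq\beta.
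\]
We cut $\intset{1,m'}$ into \emph{blocks} and attach an atom $v_i$ to each position. On $(2^{-l}\beta,2^{1-l}\beta]$, with $l\geq1$, let $v_i:=\ad_x^l(y_1)$. On $(ms_j,ms_{j+1}]$, with $1\leq j<d$, let $v_i:=y_j$. These atoms contain $k$ letters $x$ in total. Let $w_i$ be the last letter of $v_i$, and $w:=x^kw_{m'}\dotsb w_1$.

In the comb of $w\star$, the letters $x$ move first. The number of ways in which they produce the comb of $v_{m'}\dotsb v_1\star$ is $k!/\prod_{l\geq1}l^{\lfloor2^{1-l}\beta\rfloor}\geq4^{-\beta}k!$. Let $N'$ be the number of runs of this new comb. Since $\binom mk\leq d^{2k}(1+d^{-2})^m$, we get
\begin{equation}\label{eq:markers}
\ln\frac{m!}{N(w)}\leq(3+5\ln d)\frac m{d^2}+\ln\frac{m'!}{N'}.
\end{equation}

\step{Step 2: The uniform estimate}
In the new comb, a leaf $i\geq1$ which is hit keeps its rank, and its label increases. Hence the blocks move one after the other, from left to right. If $i$ lies in the block $(\alpha,\alpha']$, all leaves of $\intset{0,\lfloor\alpha\rfloor}$ are targets of $i$. So its number of targets satisfies $\alpha<D_i\leq i$. We claim that
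\begin{equation}\label{eq:crude}
\ln(i/D_i)\leq3\sqrt{\beta/i}.
\end{equation}
For $i\leq\beta$, the left-hand side is at most $\ln2$. In the block of $y_j$, we have $u_{j+1}\leq2u_j$, so it is at most $2\ln(u_{j+1}/u_j)\leq3(u_{j+1}-u_j)/u_{j+1}\leq3u_1/u_{j+1}$. This gives \eqref{eq:crude}.

Choose each target uniformly at random. The entropy of the resulting random run is $\E\sum_i\ln D_i$, and it is at most $\ln N'$. Thus
\begin{equation}\label{eq:entropy}
\ln\frac{m'!}{N'}\leq\sum_{i=1}^{m'}\E\ln\frac i{D_i}\leq6\sqrt{\beta m}\leq6.6\frac md.
\end{equation}
As $(3+5\ln d)/d\leq3.3$, the first claim follows from \eqref{eq:markers}.

\step{Step 3: The asymptotic estimate}
The first term in \eqref{eq:markers} is now $o(m/d)$, and $m'\sim m$. Fix $\varepsilon>0$. All blocks have size $O(m/d)$. By \eqref{eq:crude}, those which meet $[1,\varepsilon m]$ contribute $O(\sqrt\varepsilon\,m/d)$ to the sum in \eqref{eq:entropy}. Let $\intset{P,P+B-1}$ be another block, with atom $y_j$. Uniformly in $j$,
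\begin{equation}\label{eq:PB}
P\sim ms_j,\qquad B\varphi(s_j)\leq(\sqrt\kappa+o(1))\frac md.
\end{equation}

Consider the labels of this block when it starts to move. They are exchangeable, because all its leaves were targets of each earlier move. Two given labels can be equal in only two ways. Either neither leaf has been hit, which has probability at most $\prod_{l=P+B}^{m'}(1-2/l)\leq s_j^2+o(1)$. Or both have been hit by movers of the same rank, hence of the same block. This has probability at most $P^{-2}$ times the sum of the squared sizes of the blocks, which is $o(1)$.

Let $Z_i$ be the number of leaves of $\intset{P,i-1}$ whose label exceeds that of $i$ at this time. By the above, $\E Z_i\geq\frac12(i-P)(1-s_j^2-o(1))$. The leaf $i$ is hit afterwards with probability at most $B/P=o(1)$. If it is not, these $Z_i$ leaves are targets when it moves, so $D_i\geq P+Z_i$. Since $\ln(i/D_i)\leq(i-D_i)/P$, the block contributes at most
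\[
\frac{B^2}{4P}\big(1+s_j^2+o(1)\big)\leq(\kappa+o(1))\frac m{d^2},
\]
by \eqref{eq:PB}. We sum over fewer than $d$ blocks and let $\varepsilon\to0$.
\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{thm:three}]
Let $X=\{X_0,\dotsc,X_{q-1}\}$. We combine Propositions~\ref{prop:realize} and~\ref{prop:word}. If $q\geq4$, take $a=(X_0,X_1)$, $z=X_1$, $W=\{X_2,\dotsc,X_{q-1}\}$ and $m=n-1$. Since $d=q-2\geq q/2$, both lower bounds follow. If $q=3$, take $a=(X_0,X_1)$, $z=(X_0,X_2)$, $W=\{X_1,X_2\}$ and $m=n-2$. Then $M_n(\B)\geq e^{-5n}(n-2)!\geq e^{-6n}(n-1)!$.
\end{proof}

\section{Optimal asymmetric estimates}\label{s:asym}

We now turn to Theorem~\ref{thm:asym}. Section~\ref{ss:potential} bounds the number of runs by a product over the leaves labeled $x$. Section~\ref{ss:asym-ab} applies this bound to $[a,b]$, and Section~\ref{ss:asym-opt} shows that the rate is optimal.

\subsection{Bound for alphabetic trees}\label{ss:potential}

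Fix $x\in X$. A leaf labeled $x$ is an \emph{$x$-leaf}, and any other leaf is a \emph{token}. There are three kinds of moves: \emph{absorptions} (a token moves onto an $x$-leaf), \emph{mergers} (a token moves onto a token) and \emph{deposits} (an $x$-leaf moves onto a token). Only mergers change the number $p(t)$ of tokens. From now on, the mover is a deepest leaf among those of minimal label.

We call a tree \emph{reduced} if it contains a token and has no subtree $\langle x,x\rangle$. Then each of its subtrees which is not a leaf contains a token, and moves preserve this property.

The \emph{branches} of a leaf $u$ are the siblings of its strict ancestors. Every other leaf lies either in the sibling of $u$ or in exactly one branch. Let $d_t(u)$ be the number of branches of $u$ which contain a token. If $u$ is an $x$-leaf of a reduced tree, its sibling contains a token, so $d_t(u)\leq p(t)-1$.

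\begin{lemma}\label{lem:geom}
In a reduced tree, let a token $\ell$ move onto a leaf $v$ of its sibling $\sigma$. List the $x$-leaves of $\sigma$ as $u_1,\dotsc,u_k$, by non-decreasing depth. Let $u\neq v$ be an $x$-leaf.
\begin{enumerate}
\item If $u\notin\sigma$, then $\ell$ and $v$ both lie in the sibling of $u$, or both lie in one branch of $u$.
\item If $u\in\sigma$, then $\ell$ is a branch of $u$, which disappears. The other branches are unchanged, except for the label of $v$.
\item If $u=u_j$ and $v=u_i$ with $j<i$, then a branch of $u$ containing $v$ already contains a token.
\end{enumerate}
\end{lemma}

\begin{proof}
The first two items follow from the definition of a move. In the third one, a branch without token would be the single leaf $v$, which would then be strictly less deep than $u$.
\end{proof}

We will combine this lemma with the telescoping identity
\begin{equation}\label{eq:tele}
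\prod_{j=1}^kf_j=\prod_{j=1}^k(f_j-\epsilon)+\epsilon\sum_{i=1}^k\ \prod_{j<i}(f_j-\epsilon)\prod_{j>i}f_j .
\end{equation}

\begin{proposition}\label{prop:potential}
Let $t$ be a reduced alphabetic tree. For each $x$-leaf $u$, let $R_u\geq1$ be such that, whenever $u$ is deposited in a run of $t$, its sibling contains at most $R_u$ tokens. Then
\begin{equation}
\|t\|_\B\leq(p(t)-1)!\prod_{u\ x\text{-leaf}}\big(d_t(u)+R_u\big).
\end{equation}
\end{proposition}

\begin{proof}
For a tree $s$ obtained from $t$ by moves, set $f_s(u):=d_s(u)+R_u$ and
\[
\Phi(s):=(p(s)-1)!\prod_uf_s(u),
\]
where $u$ ranges over the $x$-leaves of $s$. At the end of a run, $\Phi=1$. By \eqref{eq:runs}, it suffices to check that $\sum_v\Phi(s_v)\leq\Phi(s)$ whenever $s$ occurs in a run and is not a leaf.

If the mover is an $x$-leaf $u$, it has at most $R_u\leq f_s(u)$ targets. The move removes the factor $f_s(u)$ and leaves the other ones unchanged, which gives the inequality.

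If the mover is a token, we use Lemma~\ref{lem:geom} and set $f_j:=f_s(u_j)$. The factors of the $x$-leaves outside $\sigma$ do not change. The absorption of $u_i$ removes $f_i$, lowers $f_j$ by $1$ for $j<i$, and does not increase $f_j$ for $j>i$. There are at most $p(s)-1$ mergers. Each of them divides the factorial by $p(s)-1$ and lowers every $f_j$ by $1$. We conclude by \eqref{eq:tele} with $\epsilon=1$.
\end{proof}

One can always take $R_u=p(t)$. So a reduced alphabetic tree with $p$ tokens and $\nu$ leaves labeled $x$ has norm at most $(2p-1)^\nu(p-1)!$.

\subsection{Bound for a bracket of two basis elements}\label{ss:asym-ab}

Applied to $\langle a,T_a(b)\rangle$, the last estimate gives the rate $2p+1$. The fact that $b\in\B$ allows us to reach the exact rate.

\begin{lemma}\label{lem:nomerge}
Let $a<b\in\B\setminus\{x\}$ and $T:=T_a(b)$. If an $x$-leaf $u$ is deposited before any merger in a run of $\langle a,T\rangle$, then its sibling contains at most one more token than it does in $T$.
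\end{lemma}

\begin{proof}
The labels of the movers are non-decreasing. So the run up to this time is a sequence of absorptions followed by deposits. Deposits do not displace tokens. Call \emph{contraction} an absorption which replaces a subtree $\langle g,x\rangle$ made of two leaves by the leaf $(g,x)$. Contractions do not change the number of tokens in the sibling of $u$. It therefore suffices to prove that each absorption is either made by the token carrying $a$, or is a contraction.

Assume that this holds up to some time. Then the maximal subtrees which avoid the token carrying $a$ are mapped by $\e$ to subtrees of $b$, hence into $\B$. Let the next mover be another token $\ell$, of label $g<x$, and let $\tau$ be the maximal subtree containing it. If $\tau\neq\ell$, the move is a contraction by (H4). If $\tau=\ell$ is the sibling of the token carrying $a$, the move is a merger, which is excluded.

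In the remaining case, the token carrying $a$ sits at a former $x$-leaf $u_0$ of $T$, and $\ell$ is one of its branches. Its sibling $\sigma$ has the same image under $\e$ as the sibling of $u_0$ in $T$. In a Hall element, left factors do not increase on the way down, since $\lambda(\lambda(h))<\lambda(h)$ and $\lambda(\mu(h))\leq\lambda(h)$. Now $g$ is a factor of a vertex of $b$ lying above the parent of $u_0$. Hence $g\geq\min\{\e(\sigma),x\}$, and so $\e(\sigma)\leq g$. The leftmost leaf of $\sigma$ then has a label at most $g$ and is deeper than $\ell$. This contradicts the choice of the mover.
\end{proof}

\begin{theorem}\label{thm:asym-refined}
Let $a<b\in\B$ with $b\neq x$. If $T_a(b)$ has $p$ tokens and $\nu$ leaves labeled $x$, then $\|[a,b]\|_\B\leq\max\{3,2p\}^\nu p!$.
\end{theorem}

\begin{proof}
If $a=x$, then $\nu=0$ by (H3), and \eqref{eq:runs} suffices. Otherwise, $t:=\langle a,T_a(b)\rangle$ is reduced and has $p+1$ tokens. If the sibling of $u$ contains all $p$ tokens of $T_a(b)$, then $d_t(u)=1$, and we take $R_u=p+1$. For the other $x$-leaves, $d_t(u)\leq p$ and we can take $R_u=p$. This follows from Lemma~\ref{lem:nomerge} if no merger has occurred, and at most $p$ tokens remain otherwise. All factors in Proposition~\ref{prop:potential} are thus at most $\max\{p+2,2p\}=\max\{3,2p\}$.
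\end{proof}

Each token involves an indeterminate other than $x$, so this implies \eqref{eq:asym}.

\subsection{Optimality case}\label{ss:asym-opt}

Let $W=\{x,y,\omega\}$ and $y_k:=\dad_x^k(y)$. For $r\in\N^*\cup\{\infty\}$, define a Hall order $<_r$ on $\Br(W)$ by
\[
\{y_k;\ k<r\}\ <\ \{x\}\ <\ \{\text{other brackets without }\omega\}\ <\ \{\text{brackets involving }\omega\},
\]
each class being ordered by length. The case $\delta=2$ below will be used in Section~\ref{s:two}.

\begin{lemma}\label{lem:chains}
Let $k,m\geq1$, $s\geq0$, $\delta\in\{1,2\}$, $J:=(\delta+1)m$ and $\nu\geq Jk$. Use the order $<_{k+1}$ if $\delta=1$, and $<_\infty$ if $\delta=2$. Then
\begin{equation}\label{eq:chains}
N(y^{\delta m}x^{\nu+m}\omega^s)\geq\frac{(\delta m)!}{\delta^m}\cdot\frac{\nu!}{k!^J(\nu-Jk)!}\cdot(s+1)^m .
\end{equation}
\end{lemma}

\begin{proof}
Call \emph{heads} the $m$ rightmost letters $x$. Assign $\delta$ letters $y$ to each head. Among the other $\nu$ letters $x$, choose $J$ disjoint sets of size $k$, one for each $y$ and one for each head. Choose the parent of each head among the letters $\omega$ and the vertex $0$. The right-hand side of \eqref{eq:chains} counts these choices.

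From each $y$, draw the path which visits its set from left to right and ends at its head. Attach the set of each head directly to this head, and all remaining letters to $0$. Distinct choices give distinct forests, so it remains to check admissibility.

Along a path, the values are $y_0,\dotsc,y_k$, all smaller than $x$. A head receives $\delta$ values $y_k$, then $k$ values $x$. If $\delta=1$, it is admissible because $y_k<x<\ad_x^j(y_{k+1})$ for all $j\geq0$. If $\delta=2$, it is admissible because $y_k<y_{k+1}<x<\ad_x^j((y_k,y_{k+1}))$. Lastly, the letters $\omega$ only receive values without $\omega$.
\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{thm:asym}]
Let $p\geq2$, and let $X_0,x,y,z\in X$ be distinct. Apply Proposition~\ref{prop:realize} with $a=(X_0,z)$, the order $<_{k+1}$ on $\Br(\{x,y\})$, and $w=y^{p-1}x^{2pk+p-1}$. The bracket $b_w$ has $p$ leaves different from $x$. In \eqref{eq:realize}, keep the subwords obtained by deleting $k$ letters $x$. By Lemma~\ref{lem:chains} with $\delta=1$, $m=p-1$, $s=0$, and by \eqref{eq:multinomial},
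\[
\|[a,b_w]\|_\B\geq\binom{2pk}{k}\frac{((2p-1)k)!}{k!^{2p-1}}=\frac{(2pk)!}{k!^{2p}}\geq\frac{(2p)^{2pk}}{(ek)^{2p}}.
\]
For $p=1$, take $x,y,\omega\in X$, an order extending $<_{k+1}$, $a=y$ and $b=\ad_x^{3k+1}(\omega)\in\B$. Lemmas~\ref{lem:comb} and~\ref{lem:chains} give $\|[a,b]\|_\B\geq N(yx^{3k+1})\geq3^{3k}(ek)^{-3}$. In both cases, letting $k\to\infty$ excludes any smaller rate.
\end{proof}

\section{The case of two indeterminates}\label{s:two}

We finally prove Theorem~\ref{thm:two}. The upper bounds are in Section~\ref{ss:two-upper} and the examples in Section~\ref{ss:two-lower}. Here $X=\{X_0<X_1\}$, and we use the vocabulary of Section~\ref{s:asym} with $x:=X_1$.

\subsection{Proof of the upper bounds}\label{ss:two-upper}

A token is \emph{light} if its label involves $X_0$ once, and \emph{heavy} if it involves $X_0$ at least twice. Let $a<b\in\B$ with $|b|=n\geq2$. Suppose that $T_a(b)$ has $\nu$ leaves labeled $x$, $p_1$ light tokens and $p_2$ heavy ones. Set $p:=p_1+p_2$ and $P:=p_1+2p_2$. No label of $T_a(b)$ equals $X_0=\min\B$. Hence $n\geq\nu+2p_1+3p_2$, that is,
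\begin{equation}\label{eq:budget}
\nu+p\leq n-P.
\end{equation}
Theorem~\ref{thm:asym-refined} then gives $\|[a,b]\|_\B\leq2^n(P+2)^{n-P}$. By Lemma~\ref{lem:opt}, this proves the upper bound in \eqref{eq:two}. In the same way, \eqref{eq:two-fixed} follows from \eqref{eq:budget}, Lemma~\ref{lem:opt} and the next result.

\begin{proposition}
There exists $K\geq1$, depending only on $\B$, such that
\begin{equation}
\|[a,b]\|_\B\leq K^{p+1}\,p!\,\big(\tfrac32P+2\big)^\nu .
\end{equation}
\end{proposition}

\begin{proof}
As before, we may assume that $a\neq x$. Let $t:=\langle a,T_a(b)\rangle$, and let $r$ be given by (H6).

\step{Case $r=\infty$}
At the time of a deposit, all tokens are greater than $x$, hence heavy. One of them carries $a$. Each of the others contains a heavy token or two light tokens of $T_a(b)$. So Proposition~\ref{prop:potential} applies with $R_u=1+P/2$. Since $d_t(u)\leq p\leq P$, the estimate holds with $K=1$.

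\step{Case $r<\infty$}
We modify the function $\Phi$ of Proposition~\ref{prop:potential}. If a subtree $\tau$ has exactly one token, set $\psi(\tau):=1/2$ when this token is light and $\psi(\tau):=1$ when it is heavy. Set $\psi(\tau):=0$ otherwise. Define
\[
f_s(u):=p(s)+\sum_{\tau\text{ branch of }u}\psi(\tau),\qquad
\Phi(s):=(p(s)-1)!\;2^{\gamma(s)}\prod_uf_s(u),
\]
where $\gamma(s)$ is the sum of $\max\{0,r+1-|g|\}$ over the labels $g$ of the light tokens of $s$. We check again that $\sum_v\Phi(s_v)\leq\Phi(s)$.

A deposit of $u$ has at most $p(s)\leq f_s(u)$ targets. It preserves the other factors and does not increase $\gamma$.

Let now the mover be a token $\ell$, and set $\epsilon:=\psi(\ell)$. We use Lemma~\ref{lem:geom}, with $f_j:=f_s(u_j)$.
\begin{itemize}
\item The absorption of $u_i$ preserves the type of the token. It multiplies $2^\gamma$ by $\epsilon$, because a light label smaller than $x$ has length at most $r$. The factors outside $\sigma$ do not change. Each $f_j$ with $j\neq i$ loses $\epsilon$ with the branch $\ell$. It regains $\epsilon$ if $u_i$ lies in a branch without token, which requires $j>i$, and it regains nothing otherwise.
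\item A merger creates a heavy token, so it does not increase $\gamma$. Apart from the removal of the branch $\ell$, it alters at most one branch of each $x$-leaf. This raises $\psi$ by at most $1$, which is compensated by the decrease of $p(s)$. So no factor increases, and each $f_j$ decreases by at least $\epsilon$.
\end{itemize}
The inequality follows from \eqref{eq:tele}. Since $\Phi\geq1$ at the end of a run, $\|t\|_\B\leq\Phi(t)$. Finally, $\gamma(t)\leq r(p+1)$ and $f_t(u)\leq p+2+p_1/2+p_2\leq\frac32P+2$. The estimate holds with $K=2^r$.
\end{proof}

\subsection{Optimality cases}\label{ss:two-lower}

Let $A_i:=\ad_{X_0}^i(X_1)$, which has length $i+1$. We apply Proposition~\ref{prop:realize} with
\[
x=A_0,\quad y=A_1,\quad z=A_2,\quad a=A_3,\quad\omega=A_4,\quad W=\{x,y,\omega\}.
\]
Let $\delta\in\{1,2\}$. For large $n$, we take the order and the word $w$ of Lemma~\ref{lem:chains}, with
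\[
k:=\Big\lfloor\frac{\delta\ln n}{\delta+1}\Big\rfloor,\qquad
s:=\Big\lfloor\frac n{\ln^2n}\Big\rfloor,\qquad
m:=\Big\lfloor\frac{n-3-5s}{(\delta+1)k+2\delta+1}\Big\rfloor,
\]
and $\nu:=n-3-5s-(2\delta+1)m$. Then $|b_w|=n$ and $\nu\geq Jk$, where $J=(\delta+1)m$. Moreover,
\[
\delta m\sim\frac n{\ln n},\qquad Jk=n-(2\delta+1)m-O\Big(\frac n{\ln^2n}\Big).
\]
By \eqref{eq:chains} and \eqref{eq:multinomial},
\begin{align*}
\ln\|[a,b_w]\|_\B&\geq\delta m\ln n+Jk\ln J+m\ln n-o(n)\\
&=n\ln J-\delta m\ln n-o(n)
=n\ln\Big(\frac{\delta+1}{\delta e}\,\frac n{\ln n}\Big)-o(n).
\end{align*}
For $\delta=1$, this is the lower bound in \eqref{eq:two}. For $\delta=2$, the order $<_\infty$ does not depend on $n$, so a single Hall set achieves equality in \eqref{eq:two-fixed}. Theorem~\ref{thm:two} is proved. \qed

\section{Perspectives and open problems}

For fixed $q\geq3$, Theorem~\ref{thm:three} places all limit points of $(M_n(q)/n!)^{1/n}$ in $(0,1)$. It also shows that they equal $1-\kappa/q+o(1/q)$ as $q\to\infty$. We have not proved that this sequence converges, and we do not know its limit points for any given $q$.

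The examples showing that \eqref{eq:asym} is optimal use Hall sets which depend on $\nu$. Theorem~\ref{thm:two} shows that fixing the Hall set can change an optimal constant. It would be interesting to find the best asymmetric rate within a single Hall set over a finite alphabet.

\appendix

\section{Two numerical estimates}

From $(k/e)^k\leq k!\leq ek(k/e)^k$, we get, for all $J,k\geq1$,
\begin{equation}\label{eq:multinomial}
\frac{(Jk)!}{k!^J}\geq\frac{J^{Jk}}{(ek)^J}.
\end{equation}

\begin{lemma}\label{lem:opt}
For fixed $K\geq1$ and $n\to\infty$,
\[
\max_{0\leq P\leq n}K^P(P+2)^{n-P}\leq\Big(\Big(\frac1e+o(1)\Big)\frac n{\ln n}\Big)^n .
\]
\end{lemma}

\begin{proof}
Let $Q:=n/\ln n$. By concavity, $\ln(P+2)\leq\ln Q-1+(P+2)/Q$. Hence
\[
(n-P)\ln(P+2)\leq n(\ln Q-1)+P(1+\ln\ln n)+2\ln n,
\]
which settles the case $P\leq n/\sqrt{\ln n}$. For larger $P$, the logarithm of $K^P(P+2)^{n-P}$ is at most $n\ln n-n\sqrt{\ln n}+O(n)$. This is less than $n(\ln Q-1)$ for large $n$.
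\end{proof}

\end{document}
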